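\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\Gg{\mathcal{G}}
\newcommand\Hh{\mathcal{H}}
\newcommand\Kk{\mathcal{K}}
\newcommand\Mm{\mathcal{M}}
\newcommand\Vmax{V_{\mathrm{Max}}}
\newcommand\Vmin{V_{\mathrm{Min}}}
\newcommand\prof{\mathsf{Prof}}
\newcommand\val{\mathsf{val}}

\begin{document}

\title{Symmetric Strategy Improvement via One-Player Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Symmetric strategy improvement maintains a strategy for each player of a graph game and improves each along the optimal counter strategy to the other. Schewe, Trivedi, and Varghese proved it correct through an auxiliary two-player game. We give a simpler proof, which lets the two counter strategies play against each other. It uses only one-player games, and it yields the existence of a value instead of relying on it. We also make explicit two conventions that the original proof uses tacitly, and show that neither can be dropped.
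\end{abstract}

\section{Introduction}

We consider games in which Player Max and Player Min build an infinite path in a finite coloured graph and have opposite preferences over its colours. Parity, mean-payoff, and discounted payoff games are the best known examples, and parity games are at the core of model checking for the $\mu$-calculus~\cite{EJS93}.

Strategy improvement~\cite{How60,Pur95,VJ00} solves such games from the point of view of one player. His strategy $\sigma$ is evaluated against an optimal counter strategy $\tau^c_\sigma$, and some of the resulting profitable updates $\prof(\sigma)$ are applied. Friedmann showed that this can take exponentially many steps~\cite{Fri11}. The obvious symmetric variant, in which both players adopt their optimal counter strategies, can cycle~\cite{Con93}.

Schewe, Trivedi, and Varghese~\cite{STV15} found a symmetric variant that works. It keeps a pair $\sigma,\tau$ of strategies, and updates $\sigma$ from $\prof(\sigma)\cap\sigma^c_\tau$ and $\tau$ from $\prof(\tau)\cap\tau^c_\sigma$. Their main theorem says that, although most updates may be discarded, the algorithm always ends with optimal strategies. Their proof forms a local game from the edges of $\sigma$, $\tau$, $\sigma^c_\tau$, and $\tau^c_\sigma$. It shows that $\sigma$ and $\tau$ are optimal there, uses the determinacy of the local game to equate their valuations, and transfers the result back. Van Dijk, Loho, and Maat~\cite{DLM24} later generalised the algorithm and gave exponential lower bounds. They refer to this proof for correctness, and we know of no other.

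In this paper we dispense with the local game and its determinacy. When the algorithm stops, Player Max gains nothing against $\tau^c_\sigma$ by changing from $\sigma$ to $\sigma^c_\tau$. This is a statement about a one-player game. Together with its dual, it reads
\[
\val(\tau)\;\sqsubseteq\;\val(\sigma^c_\tau,\tau^c_\sigma)\;\sqsubseteq\;\val(\sigma),
\]
and the reverse inequality $\val(\sigma)\sqsubseteq\val(\tau)$ is trivial. Section~\ref{sec:correct} contains the complete proof.

The framework and the termination argument are those of~\cite{STV15}. Confining a player to the edges of two strategies is also taken from there, and is in the spirit of the classic fact that linearly many well chosen updates reach an optimum~\cite[Lemma~4.2]{FriThesis}. The optimality test for one-player games goes back to Howard~\cite{How60}. What we add is the comparison of both valuations with the play of the two counter strategies.

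The statement of the theorem needs some care. The proof in~\cite{STV15} uses two properties of subgames that its definitions do not list, and we work with the same two (Section~\ref{sec:conv}). Section~\ref{sec:needed}, on which the correctness proof does not depend, shows that the theorem is false without either of them. It also shows that both are automatic when a class consists of all games with a given evaluation function.

\section{Preliminaries}

An \emph{arena} is a finite directed graph $(V,E)$ in which every vertex has a successor, with a partition $V=\Vmax\cup\Vmin$ and a colouring $\phi:V\to C$. A \emph{play} is an infinite path, where the owner of each vertex chooses the next one.

\begin{definition}[Graph Games]
A graph game $\Gg$ consists of an arena, an evaluation function $\eta:C^\omega\to\mathbb D$, and a linear preference order $\preceq$ on $\mathbb D$ in which the infima and suprema below exist. A play $v_0v_1\ldots$ is worth $\eta(\phi(v_0)\phi(v_1)\ldots)$. A \emph{subgame} is obtained by deleting edges such that every vertex keeps a successor.
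\end{definition}

A strategy chooses a successor for every finite path that ends in a vertex of its player. It is \emph{positional} if the choice depends only on that vertex, and we then identify it with its set of edges. The sets of positional strategies of Players Max and Min are $\Sigma$ and $T$.

\begin{definition}[Valuation]
The vector $\val_\Gg(\sigma,\tau)\in\mathbb D^V$ assigns to each vertex the worth of the play that starts there and follows $\sigma$ and $\tau$. Vectors are compared pointwise by $\sqsubseteq$. We put $\val_\Gg(\sigma)=\inf_\tau\val_\Gg(\sigma,\tau)$ and $\val_\Gg(\tau)=\sup_\sigma\val_\Gg(\sigma,\tau)$, taken pointwise over all strategies of the opponent.
\end{definition}

We drop the subscript for the game $\Gg$ under discussion. By definition, all strategies satisfy
\begin{equation}\label{eq:weak}
\val(\sigma)\sqsubseteq\val(\sigma,\tau)\sqsubseteq\val(\tau).
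\end{equation}
Hence, if $\val(\sigma)=\val(\tau)$, then neither player has a strategy that does better at any vertex. In this case $\sigma$ and $\tau$ are \emph{optimal}, and their common valuation is the \emph{value} of the game.

\begin{definition}[Positional Determinacy]\label{def:det}
A game is positionally determined if
\begin{enumerate}
\item[(i)] all $\sigma\in\Sigma$ and $\tau\in T$ have optimal counter strategies $\tau^c_\sigma\in T$ and $\sigma^c_\tau\in\Sigma$, which means that $\val(\sigma)=\val(\sigma,\tau^c_\sigma)$ and $\val(\tau)=\val(\sigma^c_\tau,\tau)$, and
\item[(ii)] $\val(\sigma)=\val(\tau)$ holds for some $\sigma\in\Sigma$ and $\tau\in T$.
\end{enumerate}
Where there are several optimal counter strategies, an arbitrary one is fixed.
\end{definition}

\subsection{Classic Strategy Improvement}

Let $\sigma\in\Sigma$, and let $P$ be a set of edges that leave pairwise distinct vertices of Player Max. The strategy $\sigma^P$ uses the edges in $P$ and agrees with $\sigma$ elsewhere.

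\begin{definition}[Profitable Updates]
The set $\prof_\Gg(\sigma)$ consists of the edges $e$ leaving $\Vmax$ with $\val_\Gg(\sigma^{\{e\}})\sqsupset\val_\Gg(\sigma)$. Profitable updates are \emph{combinable} if $\val(\sigma^P)\sqsupset\val(\sigma)$ for every non-empty $P\subseteq\prof(\sigma)$ for which $\sigma^P$ is defined. A game is \emph{maximum identifying} if the strategies $\sigma\in\Sigma$ with $\prof(\sigma)=\emptyset$ are exactly the optimal ones. The notions for Player Min are dual.
\end{definition}

A class of games is \emph{good for strategy improvement} if its games are positionally determined, are maximum and minimum identifying, and have combinable updates for both players.

\subsection{Conventions on Subgames}\label{sec:conv}

Classes of games are understood to satisfy the following.
\begin{enumerate}
\item[(C1)] A subgame of a game in the class is in the class.
\item[(C2)] If a subgame $\Hh$ of $\Gg$ retains $\sigma$ and $\tau^c_\sigma$, then $\prof_\Hh(\sigma)\subseteq\prof_\Gg(\sigma)$. The dual holds for Player Min.
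\end{enumerate}
Both are used in the proof of~\cite[Lemma~3.2]{STV15}. It infers from the updates in $\Gg$ that the local game has none, which is (C2), and applies maximum identification to the local game, which is (C1).

Convention (C2) reflects that updates are read off the evaluation of $\sigma$ against $\tau^c_\sigma$, as in~\cite[Algorithm~1 and Example~2.8]{STV15} and~\cite{VJ00,DLM24}. When updates are selected by comparing $\val(\sigma)$ at the successors of a vertex, (C2) is immediate, because $\val_\Hh(\sigma)=\val_\Gg(\sigma)$.

\section{Symmetric Strategy Improvement Algorithm}

Algorithm~\ref{alg:ssi} is the algorithm of~\cite{STV15}, with the usual understanding that some update is made whenever one is available. It is called \emph{slow} if $P$ and $Q$ never have more than one element each.

\begin{algorithm}[h]
\caption{\label{alg:ssi}Symmetric strategy improvement}
choose any $\sigma\in\Sigma$ and $\tau\in T$\\
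$A:=\prof(\sigma)\cap\sigma^c_\tau$ \quad and \quad $B:=\prof(\tau)\cap\tau^c_\sigma$\\
\textbf{if} $A=B=\emptyset$ \textbf{return} $(\sigma,\tau)$\\
choose $P\subseteq A$ and $Q\subseteq B$, not both empty\\
$\sigma:=\sigma^P$ \quad and \quad $\tau:=\tau^Q$; \quad \textbf{go to} 2
\end{algorithm}

\subsection{Correctness}\label{sec:correct}

\begin{lemma}\label{lem:term}
The algorithm terminates if updates are combinable or if it is slow.
\end{lemma}

\begin{proof}
Each iteration strictly improves one of the two valuations for its player and worsens neither. Thus no pair in the finite set $\Sigma\times T$ occurs twice.
\end{proof}

\begin{lemma}\label{lem:one}
Let $\Gg$ belong to a maximum identifying class, and let $\sigma,\sigma'\in\Sigma$. If $\prof(\sigma)\cap\sigma'=\emptyset$, then $\val(\sigma',\tau^c_\sigma)\sqsubseteq\val(\sigma)$.
\end{lemma}

\begin{proof}
Let $\Kk$ be the subgame with edges $\sigma\cup\sigma'\cup\tau^c_\sigma$, in which Player Min has no choice. A profitable update of $\sigma$ in $\Kk$ would be an edge of $\sigma'$, and by (C2) it would be in $\prof_\Gg(\sigma)$. So there is none, and $\sigma$ is optimal in $\Kk$, which is maximum identifying by (C1). Therefore $\val(\sigma',\tau^c_\sigma)\sqsubseteq\val(\sigma,\tau^c_\sigma)=\val(\sigma)$.
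\end{proof}

We obtain Theorems~3.4 and~3.5 of~\cite{STV15} with one proof.

\begin{theorem}\label{thm:main}
On a class of games that is good for strategy improvement, Algorithm~\ref{alg:ssi} terminates and returns optimal strategies for both players.
\end{theorem}

\begin{theorem}\label{thm:slow}
The same holds for the slow algorithm on every class that is positionally determined and maximum and minimum identifying.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:term}, a pair $\sigma,\tau$ is returned, and it has $A=B=\emptyset$. Lemma~\ref{lem:one} with $\sigma'=\sigma^c_\tau$, and its dual with $\tau'=\tau^c_\sigma$, give
\[
\val(\tau)\sqsubseteq\val(\sigma^c_\tau,\tau^c_\sigma)\sqsubseteq\val(\sigma).
\]
By~\eqref{eq:weak}, $\val(\sigma)=\val(\tau)$, so both strategies are optimal.
\end{proof}

\subsection{The argument for concrete games}

For the usual valuations, the comparison is a direct calculation that needs no subgame and no result on classic strategy improvement. Here we use the local test of the implementations: $(v,w)$ is profitable for $\sigma$ if $\val(\sigma)$ is greater at $w$ than at $\sigma(v)$, and dually for $\tau$. Suppose that the algorithm stops at $\sigma,\tau$. Write $x=\val(\sigma)$ and $y=\val(\tau)$, and let $v'$ be the successor of $v$ under $\sigma^c_\tau\cup\tau^c_\sigma$.

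\begin{example}[Discounted payoff games]
With discount factor $\lambda\in[0,1)$, every vertex satisfies
\begin{equation}\label{eq:local}
x(v)\ge\phi(v)+\lambda x(v')\qquad\text{and}\qquad y(v)\le\phi(v)+\lambda y(v').
\end{equation}
The first is an equality on $\Vmin$, because $x=\val(\sigma,\tau^c_\sigma)$. On $\Vmax$ it holds because $x(v)=\phi(v)+\lambda x(\sigma(v))$ and $(v,v')$ is not profitable. The second is dual. Subtraction gives $\max(y-x)\le\lambda\max(y-x)$. Thus $y\le x$, and $x=y$ by~\eqref{eq:weak}.
\end{example}

\begin{example}[Sink parity games]
In the setting of~\cite{DLM24}, the plays that define $x$ and $y$ reach a sink. They are valued by the number of occurrences of each colour before the sink, a vector in the linearly ordered group $\mathbb Z^C$. Outside the sink, \eqref{eq:local} holds for the same reasons, with $\lambda=1$ and the unit vector of the colour in place of $\phi(v)$. Summing~\eqref{eq:local} around a cycle of $v\mapsto v'$ that avoids the sink would make a non-zero vector both $\le0$ and $\ge0$. So $v\mapsto v'$ leads to the sink. As $y-x$ does not decrease along the way and is $0$ at the sink, again $x=y$.
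\end{example}

\section{The Role of the Conventions}\label{sec:needed}

We first show that no proof can simply omit (C1) or (C2). Both examples use the graph in Figure~\ref{fig:ex} with the plain mean payoff, that is, the limit inferior of the average colour. Such games are positionally determined~\cite{EM79}. The examples do not affect implementations, which compute their updates from finer valuations.

\begin{figure}[h]
\centering
\begin{tikzpicture}[>=latex,vtx/.style={draw,rounded corners,minimum size=2em}]
\node[vtx] (u) at (0,0) {$u$};
\node[vtx] (v) at (3,0) {$v$};
\node[vtx] (z) at (1.5,-1.4) {$z$};
\draw[->] (u) to[bend left=15] (v);
\draw[->] (v) to[bend left=15] (u);
\draw[->] (u) -- (z);
\draw[->] (v) -- (z);
\path[->] (u) edge[loop left] (u);
\path[->] (z) edge[loop below] (z);
\end{tikzpicture}
\caption{The graph for Examples~\ref{ex:c2} and~\ref{ex:c1}. The vertex $z$ has colour $0$.}
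\label{fig:ex}
\end{figure}

\begin{example}[(C2) is needed]\label{ex:c2}
Give $u$ to Player Min and $v$ to Player Max, both with colour $1$. A play is worth $0$ if it reaches $z$, and $1$ otherwise. The class of all subgames of this game satisfies (C1). It is good for strategy improvement: each player has a choice at no more than one vertex, so an optimal strategy is at most one update away and there is nothing to combine.

Start with $\sigma(v)=z$ and $\tau(u)=u$. Then $\sigma^c_\tau(v)=u$, and $\tau^c_\sigma(u)=v$ is an optimal counter strategy to $\sigma$. The update $(v,u)$ is not profitable, as Player Min can answer with $(u,z)$. The update $(u,v)$ is not profitable, as Player Max can answer with $(v,u)$. The algorithm stops, although $\tau$ concedes $1$ at $u$, where the value is $0$.
\end{example}

\begin{example}[(C1) is needed]\label{ex:c1}
Give all vertices to Player Max, with $\phi(u)=1$ and $\phi(v)=3$, and let the class consist of this game alone. As Player Min has no edges to lose, (C2) holds. The valuations at $u$ and $v$ are as follows.
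\[
\begin{array}{c|ccc}
 & \sigma(u)=z & \sigma(u)=v & \sigma(u)=u\\ \hline
\sigma(v)=z & (0,0) & (0,0) & (1,0)\\
\sigma(v)=u & (0,0) & (2,2) & (1,1)
\end{array}
\]
Every entry other than $(2,2)$ has a greater one in its row or column. Only the top middle strategy has profitable updates at both vertices, and their combination yields $(1,1)$. So the class is good for strategy improvement. The only profitable update of the top left strategy is $(u,u)$, whereas $\sigma^c_\tau$ uses $(u,v)$. The algorithm thus stops at a strategy that is not optimal.
\end{example}

These classes restrict the arena. For a class that is specified by its evaluation function alone, the conventions follow from the other hypotheses. Theorems~\ref{thm:main} and~\ref{thm:slow} then hold exactly as they are printed in~\cite{STV15}.

\begin{theorem}\label{thm:auto}
Fix $\eta$ and $\preceq$. If the class of all games with these data, on arbitrary arenas, is positionally determined and maximum and minimum identifying, then it satisfies (C1) and (C2).
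\end{theorem}

\begin{proof}
(C1) is clear, and by duality it suffices to show (C2) for Player Max. Let $\Hh$ retain $\sigma$ and $\tau'=\tau^c_\sigma$. Take an edge $e\notin\prof_\Gg(\sigma)$ of $\Hh$ that leaves $\Vmax$, and put $\sigma'=\sigma^{\{e\}}$. We show $\val(\sigma',\tau')\sqsubseteq\val(\sigma)$. This implies
\[
\val_\Hh(\sigma')\sqsubseteq\val(\sigma',\tau')\sqsubseteq\val(\sigma)=\val_\Hh(\sigma),
\]
and hence $e\notin\prof_\Hh(\sigma)$.

Let $\Mm$ be the subgame of $\Gg$ in which Player Max keeps only $\sigma\cup\{e\}$ and Player Min keeps all her edges. His strategies have the same valuations in $\Mm$ as in $\Gg$, so $\prof_\Mm(\sigma)=\emptyset$ and $\sigma$ is optimal in $\Mm$. Player Min therefore has a positional strategy $\tau^*$ with $\val_\Mm(\tau^*)=\val(\sigma)$. By~\eqref{eq:weak}, $\val(\sigma,\tau^*)=\val(\sigma)$.

Let $v_0v_1\ldots$ follow $\sigma'$ and $\tau'$. Let $\alpha_i$ be the colour sequence of the play from $v_i$ under $(\sigma,\tau^*)$ if $i>0$ and $v_{i-1}\in\Vmax$, and under $(\sigma,\tau')$ otherwise. In both cases $\eta(\alpha_i)=\val(\sigma)(v_i)$. Moreover,
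\begin{equation}\label{eq:step}
\eta\big(\phi(v_i)\,\alpha_{i+1}\big)\preceq\eta(\alpha_i).
\end{equation}
Indeed, for $v_i\in\Vmin$ the left side evaluates the play from $v_i$ under $(\sigma,\tau')$. For $v_i\in\Vmax$ it evaluates a play of $\Mm$ from $v_i$ that follows $\tau^*$.

Each $\alpha_i$ is ultimately periodic, and so is the sequence of pairs $(v_i,\alpha_i)$. Fold the latter into a finite lasso $s_0,s_1,\ldots$, that is, a path followed by a cycle, whose cycle has length at least two. Give $s_i$ the colour $\phi(v_i)$ and an additional exit edge into a fresh lasso without choices, such that the play that exits at $s_i$ spells $\alpha_i$. Let Player Max own all vertices.

Consider the strategy that exits everywhere. An update at $s_i$ changes its valuation only at $s_i$, namely from the right side of~\eqref{eq:step} to the left side. The strategy thus has no profitable update and is optimal. Comparing it at $s_0$ with the strategy that never exits gives $\eta(\phi(v_0)\phi(v_1)\ldots)\preceq\eta(\alpha_0)=\val(\sigma)(v_0)$, as required.
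\end{proof}

\section{Discussion}

The correctness of symmetric strategy improvement comes down to one comparison in a one-player game, used once for each player. The proof in Section~\ref{sec:correct} needs maximum and minimum identification only for subgames in which one player has no choice, and it never uses item~(ii) of Definition~\ref{def:det}. That item becomes a conclusion: the slow algorithm constructs a pair with $\val(\sigma)=\val(\tau)$.

Under (C1) and (C2), positional determinacy of the two-player games therefore follows from properties of the one-player games. This is reminiscent of the lifting theorem of Gimbert and Zielonka~\cite{GZ05}, whose use of one-player test arenas is also the model for the last step in the proof of Theorem~\ref{thm:auto}.

\end{document}
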